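\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\textnormal{\texttt{OPT}}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1:}}

\title{A Simple $\frac43\opt+\pmax$ Algorithm for Parallel Task Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Parallel Task Scheduling}, each of $n$ jobs occupies a given number of identical machines for a given time, and the makespan is to be minimized. Edler, Jansen, Ohnesorge and Pirotton (2026) showed that a makespan of at most $\frac43\opt+\pmax$ can be reached in $O(n\log n)$ time, where $\pmax$ is the longest processing time. We give a short, self-contained proof of their theorem with a new algorithm. It arranges the wide jobs in three sorted stacks and adds the other jobs greedily, checking the capacity only at the moment a job starts. Delaying one stack by $\pmax$ then removes all overloads at once.
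\end{abstract}

\section{Introduction}

An instance of \textsc{Parallel Task Scheduling} (PTS) consists of $m$ identical machines and a set $\calJ$ of $n\ge1$ jobs. Job $j$ has a rational processing time $p_j>0$ and needs $q_j\le m$ machines, which do not have to be adjacent. A schedule $\sigma$ gives each job a starting time $\sigma(j)\ge0$, and $j$ runs during $[\sigma(j),\sigma(j)+p_j)$. The schedule is \emph{feasible} if the jobs running at any one time need at most $m$ machines in total. Its \emph{height}, or makespan, is $h(\sigma)=\max_j(\sigma(j)+p_j)$. We write $\opt$ for the least height of a feasible schedule and $\pmax=\max_j p_j$.

\subsection{Related work}

PTS is strongly NP-hard for every fixed $m\ge4$~\cite{DL89,HJRS17}. When $m$ is part of the input, no ratio below $\frac32$ can be achieved in polynomial time unless $\mathrm{P}=\mathrm{NP}$~\cite{Joh06}. The list scheduling algorithm of Garey and Graham~\cite{GG75} has ratio $2$, and Jansen~\cite{Jan12} obtained $\frac32+\varepsilon$.

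Smaller factors are possible with an additive term $\pmax$. Jansen and Rau~\cite{JR19} gave an approximation scheme with guarantee $(1+\varepsilon)\opt+\pmax$, whose running time contains a very large constant already for $\varepsilon=\frac13$. They also gave a fast algorithm with guarantee $\frac32\opt+\pmax$ and asked whether a fast algorithm can reach $\frac43\opt+\pmax$.

Edler, Jansen, Ohnesorge and Pirotton~\cite{EJOP26} answered this question, and theirs is the only proof we know. They divide the jobs into four classes and build three partial schedules. They then bound the unused area in each sparsely filled interval and interleave the partial schedules. The proof also uses an instance reduction and two further constructions, one for few and one for many narrow jobs.

\subsection{Our contribution}

We give a simpler proof of the main theorem of~\cite{EJOP26}.

\begin{theorem}[{\cite[Theorem 1.1]{EJOP26}}]\label{thm:pts}
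There is an algorithm for PTS that computes a feasible schedule of height at most $\frac43\opt+\pmax$ in $O(n\log n)$ time.
\end{theorem}

Our algorithm applies one construction to all instances. It needs one sort, binary searches and one priority queue, so its running time hides no large constants. The proof consists of four short lemmas and relies on no earlier result. The new step is to build a schedule that may be infeasible and to repair it with a single delay. In this way no gaps have to be measured, and the additive term $\pmax$ is paid exactly once. The results of~\cite{EJOP26} on \textsc{Multiple Cluster Scheduling} use Theorem~\ref{thm:pts} as a black box, so our algorithm can be substituted there.

Several ingredients are borrowed. From~\cite{EJOP26} we take the threshold $\frac14$ for narrow jobs, the area argument that goes with it, and the use of sorted stacks that run in opposite directions. Packing in opposite directions also appears in Schiermeyer's Reverse-Fit~\cite{Sch94}. Filling stacks one after another up to a common deadline resembles McNaughton's wrap-around rule~\cite{McN59}. Weighting arguments are classical in bin packing~\cite{JDUGG74}, and our weights use a pair of thresholds $a$ and $1-a$, as do the lower bounds of Martello and Toth~\cite{MT90} and of Fekete and Schepers~\cite{FS01}.

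\section{Notation and Preliminaries}

\subsection{Notation}

We divide all machine requirements by $m$, so that the capacity is $1$, and call $q_j\in(0,1]$ the \emph{width} of $j$. A job is \emph{tiny} if $q_j\le\frac14$ and \emph{wide} otherwise. A \emph{stack} is a sequence of jobs that run one directly after another.

A \emph{draft} $s$ assigns starting times to some of the jobs. It may use negative times and may exceed the capacity. Its \emph{load} $q(s,\tau)$ is the total width of the jobs that run at time $\tau$.

\subsection{Preliminaries}

We use two lower bounds on $\opt$. The first is the total area $A=\sum_j p_jq_j\le\opt$. For the second, let $a\in(\frac13,\frac12]$ and $b_a=\max\{\frac14,\,1-2a\}$, so that $b_a<a\le1-a$. Define the \emph{weight} of a job by
\[
w_a(j)=
\begin{cases}
0 & \text{if } q_j\le b_a,\\
1 & \text{if } b_a<q_j<a,\\
2 & \text{if } a\le q_j\le 1-a,\\
3 & \text{if } q_j>1-a,
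\end{cases}
\qquad\text{and let}\qquad
W_a=\sum_{j\in\calJ}p_j\,w_a(j).
\]

\begin{lemma}\label{lem:weights}
For every $a\in(\frac13,\frac12]$ we have $W_a\le4\,\opt$.
\end{lemma}

\begin{proof}
We show that jobs of total width at most $1$ have total weight at most $4$. Integrating over an optimal schedule then proves the lemma.

Ignore the jobs of weight $0$. The others are wider than $\frac14$, so there are at most three of them. A job of weight $3$ leaves free width less than $a\le\frac12$. This holds at most one more job, and that job has weight $1$. If no job has weight $3$, then a total weight above $4$ requires three jobs, two of them of weight $2$. Their total width would exceed $2a+b_a\ge1$.
\end{proof}

Let $\calC=\{\frac12\}\cup\{q_j:\frac13<q_j<\frac12\}$. The \emph{deadline} of our algorithm is
\begin{equation}\label{eq:H}
H=\max\Bigl\{\tfrac43A,\ \tfrac13\max_{a\in\calC}W_a\Bigr\}.
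\end{equation}
The two lower bounds give $H\le\frac43\opt$.

\section{Algorithm for \textsc{Parallel Task Scheduling}}

\subsection{Outline and Techniques}

Algorithm~\ref{alg:pts} first builds a draft. The widest jobs form a \emph{reversed stack} $R$, which grows from the deadline $H$ backwards until it reaches time $0$. The remaining wide jobs form two \emph{forward stacks} $F_1$ and $F_2$, which begin at time $0$. The tiny jobs are added last. A job outside $R$ only has to fit at its starting time, so it may run into a wider job of $R$ later on. The final step resolves these conflicts by delaying $R$.

\begin{algorithm}[ht]
\caption{Three Stacks and a Delay}\label{alg:pts}
\begin{algorithmic}[1]
\State Compute $H$ by \eqref{eq:H}. Let $L$ list the wide jobs by non-increasing width.
\State $\tau\gets H$
\While{$L\ne\emptyset$ and $\tau>0$}\Comment{reversed stack}
  \State Move the first job $j$ of $L$ to $R$; \ $\tau\gets\tau-p_j$; \ $s(j)\gets\tau$
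\EndWhile
\For{$i=1,2$}\Comment{forward stacks}
  \State $e_i\gets0$
  \While{$L\ne\emptyset$, $e_i<H$, and the first job $j$ of $L$ has $q(s,e_i)+q_j\le1$}\label{line:test}
    \State Move $j$ from $L$ to $F_i$; \ $s(j)\gets e_i$; \ $e_i\gets e_i+p_j$
  \EndWhile
\EndFor\label{line:stacks}
\For{each tiny job $j$, in any order}\Comment{tiny jobs}
  \State $s(j)\gets\min\{\tau\ge0: q(s,\tau)\le\frac34\}$\label{line:tiny}
\EndFor
\State \Return $\sigma$ with $\sigma(j)=s(j)+\pmax$ for $j\in R$ and $\sigma(j)=s(j)$ for $j\notin R$.\Comment{delay}
\end{algorithmic}
\end{algorithm}

Let $r(\tau)$ be the width of the job of $R$ that runs at time $\tau$ in the draft, and $r(\tau)=0$ if there is none. From now on, $e_1$ and $e_2$ denote the final values of these variables. The order of $L$ gives three facts that we use throughout.
\begin{itemize}
\item The function $r$ is non-decreasing on $(-\infty,H)$.
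\item The stack $F_i$ covers exactly $[0,e_i)$, and its width is non-increasing on $[0,\infty)$.
\item Every job in $R$ is at least as wide as every job outside $R$.
\end{itemize}

\subsection{Scheduling the Wide Jobs}

\begin{lemma}\label{lem:wide}
After line~\ref{line:stacks}, every wide job belongs to $R$, $F_1$ or $F_2$.
\end{lemma}

\begin{proof}
Suppose not, and let $j$ be the first job left in $L$. Then $R$ covers $[0,H)$, and every placed job is at least as wide as $j$. Set
\[
a=\min\{r(e_2),\tfrac12\}\ \text{ if } e_2<H,
\qquad a=\tfrac12\ \text{ otherwise.}
\]

We first check that $a\in\calC$ and $q_j>b_a$. This is clear if $a=\frac12$. Otherwise $a=r(e_2)$ is the width of a job in $R$, and $j$ did not fit at time $e_2$. At most two jobs run at that time, one from $R$ and one from $F_1$, and both have width at most $a$. Hence $2a+q_j>1$. This gives $q_j>1-2a$, and thus $q_j>b_a$ because $j$ is wide. Since $q_j\le a$, it also gives $a>\frac13$, and thus $a\in\calC$. It follows that $j$ and all placed jobs have weight at least $1$ under $w_a$.

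Next we show that at each time $\tau\in[0,H)$ the running jobs have total weight at least $3$.

\case{1} $\tau<e_1$ and $\tau<e_2$. Each of the three stacks contributes weight at least $1$.

\case{2} $e_2\le\tau<e_1$. We have $r(\tau)\ge r(e_2)\ge a$. So $R$ contributes weight at least $2$, and $F_1$ contributes at least $1$.

\case{3} $\tau\ge e_1$. Then $e_1<H$, so $F_1$ ended because some job $k\notin R$ did not fit at time $e_1$. Hence $r(\tau)\ge r(e_1)>1-q_k$. If $a<\frac12$, then $a=r(e_2)\ge q_k$, and so $r(\tau)>1-a$. If $a=\frac12$, we use $r(\tau)\ge q_k$ to get $r(\tau)>\frac12=1-a$. In both cases $R$ alone contributes weight $3$.

\smallskip
Integrating over $[0,H)$ and adding the unplaced job $j$ yields $W_a\ge3H+p_j>3H$. This contradicts~\eqref{eq:H}.
\end{proof}

\subsection{Adding the Tiny Jobs}

Every tiny job receives a starting time in line~\ref{line:tiny}, so the draft now contains all jobs. The next lemma records what the tiny jobs have in common with the jobs of the forward stacks. For $j\notin R$, let $g_j(\tau)$ be the total width at time $\tau$ of the jobs outside $R$ that were placed before $j$.

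\begin{lemma}\label{lem:draft}
Every job $j\notin R$ has the following properties.
\begin{enumerate}
\item[(a)] $0\le s(j)<H$.
\item[(b)] $r(s(j))+g_j(s(j))+q_j\le1$.
\item[(c)] The function $g_j$ is non-increasing on $[s(j),\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\in F_i$. Then (a) and (b) follow from the test in line~\ref{line:test}. For (c), the earlier jobs of $F_i$ have finished by time $s(j)$. The only other contribution to $g_j$ comes from $F_1$ when $i=2$, and it is non-increasing.

Now let $j$ be tiny. Just before $j$ is placed, the load exceeds $\frac34$ throughout $[0,s(j))$. Hence $\frac34s(j)+p_jq_j\le A\le\frac34H$, which gives (a). At time $s(j)$ this load is at most $\frac34$, and $q_j\le\frac14$, which gives (b). Placing a job never lowers the load, so all earlier tiny jobs start no later than $j$. Their total width is therefore non-increasing from $s(j)$ on. The same holds for $F_1$ and $F_2$, which gives (c).
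\end{proof}

\subsection{Delaying the Reversed Stack}

\begin{lemma}\label{lem:delay}
The schedule $\sigma$ is feasible and has height at most $H+\pmax$.
\end{lemma}

\begin{proof}
In the draft, each job of $R$ completes at a time in $(0,H]$. After the delay, $R$ therefore lies in $[0,H+\pmax]$. By Lemma~\ref{lem:draft}(a), so do all other jobs.

Fix a time $\tau$. In $\sigma$, the stack $R$ uses width $r(\tau-\pmax)\le1$ at this time. If jobs outside $R$ run at $\tau$ as well, let $j$ be the one among them that was placed last. Since $j$ runs at $\tau$, we have
\[
\tau-\pmax<s(j)\le\tau .
\]
The left inequality and $s(j)<H$ give $r(\tau-\pmax)\le r(s(j))$. The right inequality and Lemma~\ref{lem:draft}(c) give $g_j(\tau)\le g_j(s(j))$. By the choice of $j$ and Lemma~\ref{lem:draft}(b), the total width running at $\tau$ is
\[
r(\tau-\pmax)+g_j(\tau)+q_j\ \le\ r(s(j))+g_j(s(j))+q_j\ \le\ 1.\qedhere
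\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pts}]
By Lemmas~\ref{lem:wide} and~\ref{lem:delay}, Algorithm~\ref{alg:pts} schedules all jobs feasibly with height at most $H+\pmax\le\frac43\opt+\pmax$.

For the running time, sort the jobs by non-increasing width and compute the prefix sums of their processing times. Each $W_a$ is the sum of three prefix sums, namely those for $q_j>b_a$, for $q_j\ge a$ and for $q_j>1-a$. Binary search finds them in $O(\log n)$ time, and $|\calC|\le n+1$. Each test in line~\ref{line:test} takes one binary search in $R$ and at most one in $F_1$.

The starting times of the tiny jobs are non-decreasing, so one sweep from time $0$ finds them all. We maintain the current load and a priority queue of the future starting and completion times. While the load exceeds $\frac34$, we advance to the next time in the queue and process all events at that time. Otherwise we start the next tiny job and insert its completion time. There are at most $2n$ events, so the total time is $O(n\log n)$.
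\end{proof}

\begin{remark}
The bounds $A\le\opt$ and $W_a\le4\,\opt$ also hold for preemptive schedules. Theorem~\ref{thm:pts} therefore remains true when $\opt$ is replaced by the optimal preemptive makespan.
\end{remark}

\section{Open Questions}

Edler et al.~\cite{EJOP26} ask whether a fast algorithm can achieve $\frac54\opt+\pmax$. The proofs of Lemmas~\ref{lem:draft} and~\ref{lem:delay} work for any number of forward stacks. They also work with $\frac15$ and $\frac45$ in place of $\frac14$ and $\frac34$, provided that $H\ge\frac54A$. It would therefore suffice to find an analogue of Lemma~\ref{lem:wide} for the jobs wider than $\frac15$, with a quickly computable deadline $H\le\frac54\opt$. We do not know whether one exists. We also leave open whether our algorithm can be modified to run in linear time.

\end{document}
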